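\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{Div}
\allowdisplaybreaks

\title[The 3D NSVFP equations at the energy level]{Suitable weak solutions of the 3D Navier--Stokes--Vlasov--Fokker--Planck equations at the energy level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the incompressible Navier--Stokes equations in $\R^3$, coupled by Stokes drag to the Vlasov--Fokker--Planck equation. Duan, Shi, Wang and Yu constructed suitable weak solutions for bounded particle data with three velocity moments, and proved partial regularity when more than fifteen moments are finite. We obtain both results assuming only finite mass and finite energy. The initial particle distribution may be a measure. We also show that, at positive times, every finite-energy weak solution has bounded particle density and current, and its fluid velocity lies in $L^1_tL^\infty_x$. The singular set of every suitable weak solution therefore has zero one-dimensional parabolic Hausdorff measure. The main tool is an $L^1$--$L^\infty$ estimate for the kinetic Fokker--Planck equation with a force in $L^1_tL^p_x$. It holds exactly when $p>3$, and is proved by combining Serre's compensated integrability with a De Giorgi iteration.
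\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Navier--Stokes--Vlasov--Fokker--Planck (NSVFP) system
\begin{equation}\label{NSVFP}
\left\{
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=F:=\int_{\R^3}(v-u)f\,dv,\qquad \nabla\cdot u=0,\\
&\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((u-v)f-\nabla_vf\big)=0,
\end{aligned}
\right.
\end{equation}
for $t>0$ and $x,v\in\R^3$. It describes Brownian particles, with distribution $f(t,x,v)\ge0$, suspended in a viscous fluid with velocity $u(t,x)$ and pressure $P(t,x)$. In terms of the density $\rho=\int f\,dv$ and the current $j=\int vf\,dv$, the drag force is $F=j-\rho u$. We first review the related work.

{\it Weak solutions of the coupled system.} Classical solutions near equilibrium were found by Goudon--He--Moussa--Zhang \cite{GHMZ}, and global weak solutions for large bounded particle data by Chae--Kang--Lee \cite{CKL}. On the torus, Dechicha--Hmidi \cite{DH} recently replaced boundedness by $f_{in}\in L^1\cap L^{1+\epsilon}$, in every dimension and for general equilibria. They also announce a companion work on the whole space.

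{\it Partial regularity.} After the work of Scheffer \cite{Sch}, Caffarelli--Kohn--Nirenberg \cite{CKN} proved that the singular set of a suitable weak solution of the Navier--Stokes equations is null for the one-dimensional parabolic Hausdorff measure $\mathcal P^1$, provided the force lies in $L^q_{t,x}$ with $q>5/2$. Lei--Ren \cite{LR} gave a logarithmic refinement in the unforced case. The theory for \eqref{NSVFP} was begun by Duan--Shi--Wang--Yu \cite{DSWY}, which is the work closest to ours. They assume
\[
f_{in}\in L^1\cap L^\infty,\qquad (|x|^2+|v|^\kappa+|\log f_{in}|)f_{in}\in L^1 .
\]
They construct suitable weak solutions for $\kappa\ge3$, obtain a second local energy inequality for $\kappa>3$, and prove partial regularity for $\kappa>15$. The high moments serve to put $F$ in $L^q$ with $q>5/2$.

{\it Kinetic equations with rough drifts.} Local boundedness and H\"older continuity for kinetic Fokker--Planck equations with rough coefficients go back to Pascucci--Polidoro \cite{PP} and Golse--Imbert--Mouhot--Vasseur \cite{GIMV}, among others. Unbounded drifts with a divergence condition are treated in \cite{APR}. Chen--Ren \cite{CR} recently reached a scaling-supercritical range. Their drifts may depend on $v$, but in three dimensions their hypothesis forces a spatial integrability exponent larger than $27/4$. It does not cover a Leray velocity field, which lies in $L^2_tL^6_x$.

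Our only assumption on the data is that the mass and the energy are finite:
\begin{equation}\label{data}
u_{in}\in L^2_\sigma(\R^3),\qquad f_{in}\ \text{is a nonnegative measure on }\R^6,\qquad \int\jv^2\,df_{in}<\infty .
\end{equation}
Here $L^2_\sigma$ is the space of divergence-free $L^2$ fields and $\jv=(1+|v|^2)^{1/2}$. We write $M=f_{in}(\R^6)$. Integrals with no indicated domain are over the whole space. Narrow convergence of measures means convergence against bounded continuous functions.

\begin{definition}\label{def}
A pair $(u,f)$ is a \emph{weak solution} of \eqref{NSVFP} with data \eqref{data} if:
\begin{enumerate}
\item[(i)] $u$ is weakly continuous from $[0,\infty)$ to $L^2_\sigma$, $f$ is a narrowly continuous curve of finite nonnegative measures which have a density for a.e.\ $t$, and $(u,f)(0)=(u_{in},f_{in})$;
\item[(ii)] for every $T<\infty$,
\[
\mathcal E_T:=\sup_{t\le T}\Big(\|u(t)\|_{L^2}^2+\int\jv^2f(t)\Big)+\int_0^T\Big(\|\nabla u\|_{L^2}^2+\int|u-v|^2f\Big)dt<\infty;
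\]
\item[(iii)] \eqref{NSVFP} holds in the sense of distributions on $\{t>0\}$, for some $P$.
\end{enumerate}
It is \emph{suitable} if, in addition,
\begin{enumerate}
\item[(iv)] $P\in L^{3/2}_\loc((0,\infty)\times\R^3)$ and, in the sense of distributions on $\{t>0\}$,
\begin{equation}\label{LE0}
(\partial_t-\Delta)\frac{|u|^2}2+\nabla\cdot\Big(\Big(\frac{|u|^2}2+P\Big)u\Big)+|\nabla u|^2\le F\cdot u .
\end{equation}
\end{enumerate}
\end{definition}

No bound on $f$, no entropy and no moment above the second appear in this definition. For a vector field $U(t,x)$ we set
\[
\K_Ug=\partial_tg+v\cdot\nabla_xg+\nabla_v\cdot((U-v)g)-\Delta_vg .
\]
The free energy of the particles and its dissipation are
\[
H=\frac{|v|^2}2f+f\log f,\qquad D=\big|(u-v)\sqrt f-2\nabla_v\sqrt f\big|^2 .
\]
Our main existence theorem is the following.

\begin{theorem}\label{thm:exist}
For all data satisfying \eqref{data}, the system \eqref{NSVFP} has a global suitable weak solution with the following properties.
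\begin{enumerate}
\item[(a)] For every $t\ge0$,
\begin{multline}\label{EI}
\frac12\|u(t)\|_{L^2}^2+\frac12\int|v|^2f(t)+\int_0^t\Big(\|\nabla u\|_{L^2}^2+\int|u-v|^2f\Big)ds\\
\le\frac12\|u_{in}\|_{L^2}^2+\frac12\int|v|^2df_{in}+3Mt .
\end{multline}
\item[(b)] The functions $\int\jv|H|\,dv$ and $\int D\,dv$ are locally integrable on $\{t>0\}$. There, in the sense of distributions,
\begin{equation}\label{LE1}
\K_uH+2\nabla_v\cdot(uf)+D\le u\cdot(u-v)f
\end{equation}
and
\begin{multline}\label{LE2}
\partial_t\Big(\frac{|u|^2}2+\int H\,dv\Big)+\nabla\cdot\Big(\Big(\frac{|u|^2}2+P\Big)u+\int vH\,dv\Big)\\
-\Delta\frac{|u|^2}2+|\nabla u|^2+\int D\,dv\le0 .
\end{multline}
\item[(c)] If $f_{in}$ is a function and $(|x|^2+|\log f_{in}|)f_{in}\in L^1$, then for every $t>0$
\begin{equation}\label{FE}
\frac12\|u(t)\|_{L^2}^2+\int H(t)+\int_0^t\Big(\|\nabla u\|_{L^2}^2+\int D\Big)ds\le\frac12\|u_{in}\|_{L^2}^2+\int H(0).
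\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Testing \eqref{LE0} and \eqref{LE1} with independent test functions and adding gives the first local energy inequality of \cite[Definition 1.1]{DSWY}. Inequality \eqref{LE2} is the second one, and \eqref{FE} is the global one. The definition in \cite{DSWY} also lists bounds up to $t=0$ that reflect the extra hypotheses on the data; such bounds cannot hold for measures. The solutions of \cite{DSWY} are suitable in the sense of Definition \ref{def}, so Theorems \ref{thm:bound} and \ref{thm:partial} below apply to them for every $\kappa\ge3$.
\end{remark}

The next theorem says that the particle phase stays bounded, whatever singularities the fluid may have. It requires neither suitability nor an energy inequality.

\begin{theorem}\label{thm:bound}
Let $(u,f)$ be any weak solution and let $0<\tau<T$. Then
\[
\int_\tau^T\|u\|_{L^\infty}dt+\sup_{\tau\le t\le T}\Big(\|f(t)\|_{L^\infty}+\int\jv^2\|f(t,\cdot,v)\|_{L^\infty_x}dv\Big)\le C(\tau,T,\mathcal E_T).
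\]
In particular, $\rho$ and $j$ are bounded on $[\tau,T]\times\R^3$.
\end{theorem}

Both theorems rest on a linear estimate. For a smooth field $U$, let $S(t,s)$ be the solution operator of $\K_Ug=0$; see Section \ref{sec:linear}.

\begin{theorem}\label{thm:linear}
Let $3<p<\infty$ and $\gamma=3p/(p-3)$. For every smooth field $U$, every finite nonnegative measure $\mu$ and all $s<t$,
\begin{equation}\label{ultra}
\|S(t,s)\mu\|_{L^\infty}\le C_p\,\frac{\big(1+\|U\|_{L^1(s,t;L^p)}\big)^{\gamma}}{\min(1,t-s)^{5\gamma/2}}\,\mu(\R^6).
\end{equation}
The power $\gamma$ of the norm of $U$ cannot be lowered. For $p\le3$, the norm $\|S(1,0)\|_{L^1\to L^\infty}$ is not bounded by any nondecreasing function of $\|U\|_{L^\infty(0,1;L^p)}$.
\end{theorem}

We turn to partial regularity. Let $\Sigma$ be the set of points of $(0,\infty)\times\R^3$ having no neighborhood on which $u$ is essentially bounded. For $z_0=(t_0,x_0)$, put $Q(z_0,r)=(t_0-r^2,t_0)\times B_r(x_0)$.

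\begin{theorem}\label{thm:partial}
There is an absolute constant $\eps_0>0$ such that every suitable weak solution has the following properties.
\begin{enumerate}
\item[(a)] $\mathcal P^1(\Sigma)=0$.
\item[(b)] If $t_0>0$ and $\limsup_{r\to0}r^{-1}\int_{Q(z_0,r)}|\nabla u|^2<\eps_0$, then $u\in L^\infty(Q(z_0,r))$ for some $r>0$.
\item[(c)] $f$ is locally H\"older continuous on $\{(t,x,v):t>0,\ (t,x)\notin\Sigma\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The energy controls $F$ only in $L^2_tL^1_x$. We bridge the gap to $L^{5/2+}_{t,x}$ by the following implications, valid away from $t=0$:
\[
u\in L^2_tL^6_x\ \Rightarrow\ f\in L^\infty\ \Rightarrow\ u\in L^1_tL^7_x\ \Rightarrow\ u\in L^1_tL^\infty_x\ \Rightarrow\ \rho,j\in L^\infty .
\]
The first uses Theorem \ref{thm:linear}. In its proof, Serre's inequality \cite{Se18,Se19} takes the place of the velocity averaging lemma in the De Giorgi scheme of \cite{GIMV}. Serre had already applied his inequality to moment tensors of kinetic equations. For the last two implications we split $f$ according to the velocity at an earlier time. By Theorem \ref{thm:linear}, each piece is later bounded by a multiple of its own mass, and finite energy makes the pieces summable. The use of an $L^1_t$ bound on $u$ to propagate velocity moments follows \cite{DSWY}. The underlying estimate for the Navier--Stokes nonlinearity goes back to Foias--Guillop\'e--Temam \cite{FGT} and Tao \cite{Tao}.

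We do not claim that the power of $t-s$ in \eqref{ultra} is optimal. Nor do we go beyond the size bound of \cite{CKN}; the case $f_{in}=0$ is the Navier--Stokes system itself.
\end{remark}

Section \ref{sec:reg} solves a regularized system. Section \ref{sec:unif} contains the uniform linear estimates, including Theorem \ref{thm:linear}. In Section \ref{sec:conv} we pass to the limit, and in Section \ref{sec:weak} we prove Theorem \ref{thm:bound}. Section \ref{sec:energy} treats the remaining energy inequalities, and Section \ref{sec:partial} proves Theorem \ref{thm:partial}. The quoted results are stated in the Appendix.

\section{Global existence of solutions for the regularized system}\label{sec:reg}

\subsection{The linear kinetic equation}\label{sec:linear}
We call $U$ \emph{smooth} if $U\in C([0,T];C^k_b(\R^3))$ for every $k$. Let $\mathsf B$ be a standard Brownian motion in $\R^3$ and consider
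\begin{equation}\label{SDE}
dX_t=V_t\,dt,\qquad dV_t=(U(t,X_t)-V_t)\,dt+\sqrt2\,d\mathsf B_t .
\end{equation}
The noise is additive, so \eqref{SDE} can be solved path by path. It defines random diffeomorphisms $\Phi_{t,s}$ of $\R^6$ with Jacobian $e^{-3(t-s)}$. For measures $\mu$ and densities $g$ we put
\begin{equation}\label{flow}
S(t,s)\mu=\E\,(\Phi_{t,s})_\#\mu,\qquad S(t,s)g=e^{3(t-s)}\,\E\,g\circ\Phi_{t,s}^{-1}.
\end{equation}
Let $\Sch$ be the Schwartz class on $\R^6$. We use the following standard facts.
\begin{enumerate}
\item[(S1)] $S(t,s)$ is linear, narrowly continuous, and preserves positivity and mass. Moreover $S(t,s)=S(t,r)S(r,s)$ and $\|S(t,s)g\|_{L^\infty}\le e^{3(t-s)}\|g\|_{L^\infty}$.
\item[(S2)] If $g\in\Sch$, then $S(\cdot,s)g$ lies in $C^1([s,T];\Sch)$ and is annihilated by $\K_U$.
\item[(S3)] If $\varphi(t)-1\in\Sch$, then $\varphi(r)=\E\,\varphi(t)\circ\Phi_{t,r}$ satisfies $\varphi-1\in C^1([s,t];\Sch)$ and
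\[
\partial_r\varphi+v\cdot\nabla_x\varphi+(U-v)\cdot\nabla_v\varphi+\Delta_v\varphi=0,\qquad \int\varphi(s)\,d\mu=\int\varphi(t)\,dS(t,s)\mu .
\]
\end{enumerate}

\subsection{The regularized system}
Let $\theta_\eps$ be a standard even mollifier on $\R^3$ and let $u_{in}^\eps=\theta_\eps*u_{in}$. Let $f_{in}^\eps\in C_c^\infty(\R^6)$ be the mollification, at scale $\eps$, of the restriction of $f_{in}$ to $\{|x|+|v|\le1/\eps\}$. Then $f^\eps_{in}\to f_{in}$ narrowly, the masses satisfy $M^\eps\le M$, and $\int|v|^2f^\eps_{in}\to\int|v|^2df_{in}$. With these data we solve
\begin{equation}\label{regsys}
\left\{
\begin{aligned}
&\partial_tu^\eps+(U^\eps\cdot\nabla)u^\eps-\Delta u^\eps+\nabla P^\eps=\theta_\eps*F^\eps,\qquad\nabla\cdot u^\eps=0,\\
&\K_{U^\eps}f^\eps=0,\qquad U^\eps=\theta_\eps*u^\eps,\qquad F^\eps=\int(v-U^\eps)f^\eps\,dv .
\end{aligned}
\right.
\end{equation}
This is the regularization of \cite{DSWY} without the velocity cutoff. We write $\PP$ for the Leray projection.

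\begin{proposition}\label{prop:reg}
The system \eqref{regsys} has a global solution with $u^\eps\in C^1([0,\infty);H^k)$ for all $k$ and $0\le f^\eps\in C^1([0,\infty);\Sch)$. It satisfies
\begin{equation}\label{regenergy}
\frac12\frac d{dt}\Big(\|u^\eps\|_{L^2}^2+\int|v|^2f^\eps\Big)+\|\nabla u^\eps\|_{L^2}^2+\int|U^\eps-v|^2f^\eps=3M^\eps .
\end{equation}
\end{proposition}

\begin{proof}
Let $T_0\le1$, and let $w$ lie in the ball of $C([0,T_0];L^2_\sigma)$ of radius $\|u^\eps_{in}\|_{L^2}+1$. The field $U=\theta_\eps*w$ is smooth. Solve \eqref{SDE} from time $0$. The mollified drag force generated by $S(t,0)f_{in}^\eps$ is
\[
G[w](t)=\int\E\big[\theta_\eps(\cdot-X_t)(V_t-U(t,X_t))\big]f_{in}^\eps\,dx\,dv .
\]
Given $w,w'$, use the same Brownian path for both. Gr\"onwall's inequality gives $|X_t-X'_t|+|V_t-V'_t|\le C\|w-w'\|_{C_tL^2}$, and also $\E|V_t|\le C\jv$. Hence $G$ is bounded and Lipschitz with values in $C_tL^2$. The constants depend only on $\eps$, $\|u^\eps_{in}\|_{L^2}$ and $\int\jv f^\eps_{in}$. The same is true of $w\mapsto U\otimes w$. Since $\|\nabla e^{t\Delta}\|_{L^2\to L^2}\le t^{-1/2}$, the map
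\[
w\mapsto e^{t\Delta}u^\eps_{in}+\int_0^te^{(t-s)\Delta}\PP\big(G[w]-\nabla\cdot(U\otimes w)\big)ds
\]
is a contraction of the ball when $T_0$ is small in terms of these three quantities.

The fixed point solves a linear parabolic system with smooth coefficients and with force in $C_tH^k$ for all $k$. It therefore has the stated regularity, and (S2) applies to $f^\eps$. Multiplying the two equations by $u^\eps$ and $|v|^2/2$ gives \eqref{regenergy}. This identity bounds the quantities that determine $T_0$, so the solution is global.
\end{proof}

\section{Uniform estimates for the kinetic equation}\label{sec:unif}

\subsection{Compensated integrability localized in time}
For a $4\times4$ matrix field $A(t,x)$ with indices $0,\dots,3$, let $(\Div A)_\alpha=\partial_tA_{\alpha0}+\sum_{i=1}^3\partial_{x_i}A_{\alpha i}$. The following variant of Lemma \ref{lem:serre} is linear in $\Div A$. This is what allows us to reach every $p>3$.

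\begin{lemma}\label{lem:CI}
Let $A$ be a compactly supported $C^1$ field of positive semidefinite symmetric matrices on $[t_1,t_2]\times\R^3$, with $|A_{0i}|\le2A_{00}$. Put $m(t)=\int A_{00}\,dx$ and $J(t)=\int|\Div A|\,dx$. Then
\[
\int_{t_1}^{t_2}\!\!\int(\det A)^{1/3}dx\,dt\le C\Big(m(t_1)^{4/3}+\int_{t_1}^{t_2}m^{1/3}J\,dt\Big).
\]
\end{lemma}

\begin{proof}
We have $|m'|\le J$. For $I=[\alpha,\beta]\subset[t_1,t_2]$, Lemma \ref{lem:serre} applied to $\mathbf 1_IA$ gives
\begin{equation}\label{serreI}
\int_I\!\int(\det A)^{1/3}\le C\Big(m(\alpha)+m(\beta)+\int_IJ\Big)^{4/3}.
\end{equation}
Fix $\eta>0$ and let $\bar m=m+\eta$. Set $s_0=t_1$. Let $s_{i+1}$ be the first time at which $\int_{s_i}^{s_{i+1}}J=\frac12\bar m(s_i)$, or $t_2$ if there is no such time in $[s_i,t_2]$. Since $\bar m\ge\eta$, we reach $t_2$ after finitely many steps.

On $I_i=[s_i,s_{i+1}]$ we have $\frac12\bar m(s_i)\le\bar m\le\frac32\bar m(s_i)$. So the right side of \eqref{serreI} for $I_i$ is at most $C\bar m(s_i)^{4/3}$. For every interval except possibly the last,
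\[
\bar m(s_i)^{4/3}=2\bar m(s_i)^{1/3}\int_{I_i}J\le C\int_{I_i}\bar m^{1/3}J .
\]
For the last one we use $\bar m(s_i)^{4/3}\le\bar m(t_1)^{4/3}+\frac43\int_{t_1}^{t_2}\bar m^{1/3}J$. Sum over $i$ and let $\eta\to0$.
\end{proof}

\subsection{The estimate of level sets}
Fix $3<p<\infty$ and set
\[
\sigma=\frac25\Big(\frac13-\frac1p\Big)=\frac2{5\gamma}.
\]
We first consider the equation without friction, on a time interval of length at most one:
\begin{equation}\label{model}
\partial_th+v\cdot\nabla_xh+b(t,x)\cdot\nabla_vh=a(t)\Delta_vh,\qquad1\le a\le e^3,\quad\|b\|_{L^1_tL^p_x}\le\Lambda .
\end{equation}
Here $b$ is smooth and $h\in C^1_t\Sch$. Write $y(\lambda,t)=\int(h(t)-\lambda)_+^2\,dx\,dv$.

\begin{lemma}\label{lem:gain}
Assume that $0\le h\le1$ on $[t_1,t_2]$, that $\lambda,\delta\in(0,1)$, and that $y:=y(\lambda,t_1)\le1$. Then
\[
y(\lambda+\delta,t_2)\le\frac{C_p(1+\Lambda)^{2/5}}{(t_2-t_1)\,\delta^3}\;y^{1+\sigma}.
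\]
\end{lemma}

\begin{proof}
{\bf Step 1. Energy estimate.} Let $\zeta=(h-\lambda)_+$ and $g=\zeta^2$. The function $g$ is $C^1$ and compactly supported, $\nabla_vg$ is Lipschitz in $v$, and $0\le g\le1$. Moreover
\begin{equation}\label{geq}
\partial_tg+v\cdot\nabla_xg+b\cdot\nabla_vg=a\Delta_vg-2a|\nabla_v\zeta|^2 .
\end{equation}
Thus $y(\lambda,\cdot)$ is nonincreasing and $\int_{t_1}^{t_2}\!\int|\nabla_v\zeta|^2\le y$. For $n\in\mathbb Z^3$ define
\[
e_n(t,x)=\int_{B_2(n)}(\zeta^2+|\nabla_v\zeta|^2)\,dv,\qquad\mu_n(t)=\int\!\!\int_{B_2(n)}g\,dv\,dx .
\]
The balls $B_2(n)$ have bounded overlap, so
\begin{equation}\label{sums}
\sum_n\mu_n(t)\le Cy,\qquad\sum_n\int_{t_1}^{t_2}\!\!\int e_n\,dx\,dt\le Cy .
\end{equation}

{\bf Step 2. Gain in $x$.} Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Let $\rho_n(t,x)=\int\chi(v-n)^2g\,dv$. With $\xi=(1,w)\in\R^4$, put
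\[
A_n(t,x)=\int\xi\otimes\xi\;\chi(w)^2\,g(t,x+tn,n+w)\,dw .
\]
Its $00$ entry is $\rho_n(t,x+tn)$. We claim that $\det A_n\ge c\,(A_n)_{00}^6$.

Indeed, let $0\le G\le1$ have compact support, mass $r>0$ and barycenter $\bar w$. Then
\[
\det\int\xi\otimes\xi\,G\,dw=r\det\Theta,\qquad\Theta=\int(w-\bar w)\otimes(w-\bar w)\,G\,dw .
\]
After a volume-preserving affine change of $w$, we may assume that $\bar w=0$ and $\Theta=\vartheta I$. Since $G\le1$, we have $3\vartheta=\int|w|^2G\ge cr^{5/3}$. Hence $r\det\Theta\ge cr^6$, which proves the claim.

Equation \eqref{geq} keeps its form under the Galilean shift used in $A_n$. Integrating by parts in $w$, we get
\[
\Div A_n=\int\Big(g\,(b\cdot\nabla_w+a\Delta_w)(\xi\chi^2)-2a\,\xi\chi^2|\nabla_v\zeta|^2\Big)dw,
\]
where $g$, $\zeta$ and $b$ are evaluated at the shifted point. The function $x\mapsto\int_{B_2(n)}g\,dv$ is bounded by a constant and has integral $\mu_n$. H\"older's inequality therefore gives
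\[
J_n(t):=\int|\Div A_n|\,dx\le C\int e_n\,dx+C\|b(t)\|_{L^p}\,\mu_n^{1-1/p}.
\]
Apply Lemma \ref{lem:CI} to each $A_n$, noting that $\int(A_n)_{00}\,dx\le\mu_n$. Since $\frac43-\frac1p>1$ and $y\le1$, the bounds \eqref{sums} yield
\begin{equation}\label{xgain}
\begin{aligned}
\sum_n\int_{t_1}^{t_2}\!\!\int\rho_n^2&\le Cy^{4/3}+C\int_{t_1}^{t_2}\|b\|_{L^p}\sum_n\mu_n^{4/3-1/p}\,dt\\
&\le C(1+\Lambda)\,y^{4/3-1/p}.
\end{aligned}
\end{equation}

{\bf Step 3. Gain in $v$.} Let $\omega_n(t,x)$ be the measure of $\{v\in B_1(n):\zeta\ge\delta\}$. Then $\delta^2\omega_n\le\rho_n$, and the Sobolev inequality in $v$ gives
\[
\delta^2\omega_n^{1/3}\le\|\chi(\cdot-n)\zeta\|_{L^6_v}^2\le Ce_n .
\]
Consequently
\[
\omega_n=(\omega_n^2)^{2/5}(\omega_n^{1/3})^{3/5}\le C\delta^{-3}(\rho_n^2)^{2/5}e_n^{3/5}.
\]
The balls $B_1(n)$ cover $\R^3$ and $h\le1$, so $y(\lambda+\delta,t)\le\sum_n\int\omega_n\,dx$. Use the monotonicity of $y(\lambda+\delta,\cdot)$, H\"older's inequality, \eqref{sums} and \eqref{xgain}:
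\[
(t_2-t_1)\,y(\lambda+\delta,t_2)\le C\delta^{-3}\big((1+\Lambda)y^{4/3-1/p}\big)^{2/5}y^{3/5}.
\]
The total power of $y$ is $1+\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
{\bf Step 1. Halving the maximum.} Let $h\ge0$ solve \eqref{model} on $[0,t]$, with $t\le1$ and mass $m>0$. For $L>0$ set
\[
\tau_L=C_1(1+\Lambda)^{2/5}(m/L)^\sigma,
\]
where $C_1\ge1$ is large and depends only on $p$. We claim that
\begin{equation}\label{halving}
h(t')\le L\ \text{ and }\ t'+\tau_L\le t\quad\Longrightarrow\quad h(t'+\tau_L)\le L/2 .
\end{equation}
By the maximum principle, $0\le h/L\le1$ after time $t'$. Define $y$ using $h/L$, and let
\[
y_k=y\big(\tfrac12-2^{-k-2},\ t'+(1-2^{-k})\tau_L\big).
\]
Then $y_k\le y_0\le m/L\le1$, the last inequality because $\tau_L\le1$. Lemma \ref{lem:gain} gives
\[
y_{k+1}\le C_*16^ky_k^{1+\sigma},\qquad C_*=C(1+\Lambda)^{2/5}/\tau_L .
\]
We have $C_*y_0^\sigma\le C/C_1\le16^{-1/\sigma}$ when $C_1$ is large. By induction $y_k\le16^{-k/\sigma}y_0$. Hence $y(\frac12,t'+\tau_L)=0$, which is \eqref{halving}.

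Choose $K$ so that $\sum_{i\ge1}\tau_{2^iK}=t$, and then $N$ so that $h(0)\le2^NK$. Apply \eqref{halving} successively with $L=2^NK,\dots,2K$. Together with the maximum principle, this gives
\begin{equation}\label{hbound}
h(t)\le K=C(1+\Lambda)^\gamma\,t^{-5\gamma/2}\,m .
\end{equation}

{\bf Step 2. Friction.} By (S1), it suffices to prove \eqref{ultra} for $s=0$, $t\le1$ and $0\le\mu\in C_c^\infty$. Let $g(t)=S(t,0)\mu$ and
\[
h(r,x,w)=e^{-3t}g(t,x,e^{-t}w),\qquad r=1-e^{-t}.
\]
Then $h$ has the same mass as $g$. It solves \eqref{model} in the time variable $r$, with $b=e^{2t}U$, $a=e^{3t}$ and $\Lambda=e\|U\|_{L^1_tL^p_x}$. Since $r\ge t/2$, \eqref{hbound} implies \eqref{ultra}.

{\bf Step 3. Optimality.} Take $\Psi\in C_c^\infty(B_1)$ with $\Psi(0)=-4$. For $0<\ell<1$ put
\[
U=-\nabla\big(\Psi(\cdot/\ell)\big),\qquad G=\exp\big(-|v|^2/2-\Psi(x/\ell)\big).
\]
Then $\K_UG=0$. Testing with the solutions $\varphi-1$ from (S3) shows that $S(1,0)G=G$. The function $G\mathbf 1_{|x|\ge\ell}$ is at most $1$, so its image under $S(1,0)$ is at most $e^3$. The function $g=G\mathbf 1_{|x|<\ell}$ has mass $C\ell^3$, and $\|S(1,0)g\|_{L^\infty}\ge e^4-e^3$. Therefore
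\[
\|S(1,0)\|_{L^1\to L^\infty}\ge c\,\ell^{-3},\qquad\|U\|_{L^p}=C\ell^{3/p-1}.
\]
Let $\ell\to0$. For $p\le3$ the norm of $U$ stays bounded. For $p>3$ we have $\ell^{-3}=c\|U\|_{L^p}^\gamma$. \qed

\subsection{Weighted estimates}
In the next two lemmas, $U$ is smooth and $0\le s\le t\le T$. The first is the usual propagation of moments; compare \cite{LP91,DSWY}.

\begin{lemma}\label{lem:mom}
If $0\le g\le K$, then
\[
\int\jv^4S(t,s)g\le C_T\Big(\int\jv^4g+K\|U\|_{L^1(s,T;L^7)}^7\Big).
\]
\end{lemma}

\begin{proof}
By approximation and Fatou's lemma we may take $g\in C_c^\infty$. Let $Y(t)$ be the left side. By (S1), (S2) and Lemma \ref{lem:interp} with $(\alpha,\beta)=(3,4)$,
\[
Y'\le4\int|U|\jv^3S(t,s)g+20Y\le C_T\|U\|_{L^7}K^{1/7}Y^{6/7}+20Y .
\]
Apply Gr\"onwall's inequality to $Y^{1/7}$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\|U\|_{L^1(s,T;L^6)}+\|U\|_{L^1(s,T;L^\infty)}\le\Lambda$ and $s<\tau<T$. Let $0\le g\in L^1$ be supported in $\{|v-n|\le1\}$, where $n\in\R^3$. Then, for $\tau\le t\le T$,
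\[
S(t,s)g\le C(\Lambda,\tau-s,T)\,\|g\|_{L^1}\exp\big(-\tfrac12|v-e^{s-t}n|\big).
\]
\end{lemma}

\begin{proof}
Normalize $\|g\|_{L^1}=1$ and let $W_t(v)=\exp|v-e^{s-t}n|$. Along \eqref{SDE}, the process $Z_t=V_t-e^{s-t}n$ satisfies $dZ_t=(U-Z_t)\,dt+\sqrt2\,d\mathsf B_t$. For $s\le r\le t$ it follows that
\[
W_t(V_t)\le e^{\Lambda+|N|}\,W_r(V_r),\qquad N=\sqrt2\int_r^te^{r'-t}d\mathsf B_{r'} .
\]
The Gaussian vector $N$ has covariance at most $I$ and does not depend on the starting point. By \eqref{flow},
\begin{equation}\label{weighted}
\|W_t\,S(t,r)G\|_{L^q}\le C\|W_rG\|_{L^q}\qquad\text{for }q=1\text{ and }q=\infty .
\end{equation}

Take $r=(s+\tau)/2$ and $G=S(r,s)g$. By \eqref{ultra} and \eqref{weighted}, $\|G\|_{L^\infty}+\|W_rG\|_{L^1}\le C$. For an integer $R\ge1$, write $G=G'+G''$ with $G'=G\mathbf 1_{W_r\le R}$. Then $\|W_rG'\|_{L^\infty}\le CR$ and $\|G''\|_{L^1}\le C/R$. Apply \eqref{weighted} to $G'$ and \eqref{ultra} to $G''$. Almost everywhere, and for all $R$,
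\[
S(t,s)g\le C\big(R/W_t+1/R\big).
\]
At each point choose $R=\lceil W_t^{1/2}\rceil$.
\end{proof}

\section{Convergence and verification of Definition \ref{def}}\label{sec:conv}

We now construct a suitable weak solution satisfying \eqref{EI}. Throughout, $0<\tau<T$ are arbitrary, and limits are taken along a diagonal subsequence $\eps\to0$.

\subsection{Uniform bounds}
By \eqref{regenergy}, $u^\eps$ and $U^\eps$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The moment $\int\jv^2f^\eps$ is bounded on $[0,T]$. By the Cauchy--Schwarz inequality, $(U^\eps-v)f^\eps$ is bounded in $L^2(0,T;L^1)$.

Theorem \ref{thm:linear} with $p=6$ shows that $f^\eps$ is bounded in $L^\infty((\tau,T)\times\R^6)$. Lemma \ref{lem:interp} and the bound for $U^\eps$ in $L^2_tL^5_x$ then give
\begin{equation}\label{Fbound}
\|\rho^\eps\|_{L^\infty(\tau,T;L^{5/3})}+\|j^\eps\|_{L^\infty(\tau,T;L^{5/4})}+\|F^\eps\|_{L^2(\tau,T;L^{5/4})}\le C .
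\end{equation}
The pressure is
\[
P^\eps=-\Delta^{-1}\partial_i\partial_k(U^\eps_iu^\eps_k)+\Delta^{-1}\nabla\cdot(\theta_\eps*F^\eps).
\]
On $(\tau,T)$, its two terms are bounded in $L^{5/3}_{t,x}$ and $L^2_tL^{15/7}_x$ respectively. Hence $P^\eps\rightharpoonup P$ in $L^{3/2}_\loc(\{t>0\})$.

\subsection{Convergence of $u^\eps$ and $f^\eps$}
Since $L^1\subset H^{-2}$, the derivative $\partial_tu^\eps$ is bounded in $L^2(0,T;H^{-3})$. The Arzel\`a--Ascoli and Aubin--Lions lemmas give a weakly continuous $u$, with $u(0)=u_{in}$, such that $u^\eps(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. By interpolation with the energy bounds,
\begin{equation}\label{ustrong}
u^\eps,\,U^\eps\to u\quad\text{in }L^3((0,T)\times B_R)\cap L^2(0,T;L^5(B_R))\quad\text{for every }R .
\end{equation}

For $\phi\in C_c^\infty(\R^6)$, the derivative $\frac d{dt}\int\phi f^\eps$ is bounded in $L^2(0,T)$. Testing the equation with a cutoff in $x$ gives
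\[
\int_{|x|>2R}f^\eps(t)\le\int_{|x|>R}f^\eps_{in}+\frac CR .
\]
With the second velocity moment, this shows that the measures $f^\eps(t)$ are tight, uniformly for $t\le T$. Thus $f^\eps(t)\to f(t)$ narrowly for every $t$, where $f$ is narrowly continuous and $f(0)=f_{in}$. The convergence is also weak-$*$ in $L^\infty((\tau,T)\times\R^6)$. So Definition \ref{def}(i) holds.

The second moment bound identifies the weak limits of $\rho^\eps$ and $j^\eps$ as $\rho$ and $j$. By \eqref{Fbound} and \eqref{ustrong},
\begin{equation}\label{Fconv}
F^\eps,\ \theta_\eps*F^\eps\rightharpoonup j-\rho u=F\quad\text{in }L^2(\tau,T;L^{5/4}).
\end{equation}

\subsection{The equations and the energy inequalities}
These convergences allow us to pass to the limit in every term of \eqref{regsys}, which gives (iii).

For a cutoff $0\le\phi\le1$ with compact support in $(0,t)\times\R^6$, we have $\phi|U^\eps-v|^2\to\phi|u-v|^2$ in $L^1$. Therefore
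\[
\int_0^t\!\!\int\phi|u-v|^2f\le\liminf_{\eps\to0}\int_0^t\!\!\int|U^\eps-v|^2f^\eps .
\]
Let $\phi\uparrow1$. The other terms in the time integral of \eqref{regenergy} are lower semicontinuous. This proves \eqref{EI}, and hence (ii).

Finally,
\[
(\partial_t-\Delta)\frac{|u^\eps|^2}2+\nabla\cdot\Big(\frac{|u^\eps|^2}2U^\eps+P^\eps u^\eps\Big)+|\nabla u^\eps|^2=(\theta_\eps*F^\eps)\cdot u^\eps .
\]
The right side converges in distributions by \eqref{ustrong} and \eqref{Fconv}, because $5$ and $5/4$ are conjugate exponents. The fluxes converge by \eqref{ustrong} and the weak convergence of $P^\eps$. Lower semicontinuity of the gradient term gives \eqref{LE0}. This proves the existence statement and part (a) of Theorem \ref{thm:exist}.

\section{The estimates of arbitrary weak solutions}\label{sec:weak}

In this section $(u,f)$ is any weak solution. By Definition \ref{def}(ii), $(1+|v|+|u|)^2f$ is integrable on $(0,T)\times\R^6$. A cutoff argument and narrow continuity then give, for all $0\le s<t$,
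\begin{equation}\label{weakform}
\int\ell(t)f(t)-\int\ell(s)f(s)=\int_s^t\!\!\int\big(\partial_t\ell+v\cdot\nabla_x\ell+(u-v)\cdot\nabla_v\ell+\Delta_v\ell\big)f .
\end{equation}
Here $\ell$ is any function for which $\ell$, $\partial_t\ell$, $\nabla_{x,v}\ell$ and $\nabla_v^2\ell$ are bounded and continuous. In particular, the mass equals $M$ at all times.

\subsection{Approximation by smooth fields}
The next lemma transfers the estimates of Section \ref{sec:unif} to $f$. It is a dual form of the Girsanov bound for relative entropy; see \cite{BRS} for the nondegenerate case.

\begin{lemma}\label{lem:approx}
Let $0\le s<T$. There are smooth fields $U_k\to u$ in $L^2((s,T)\times\R^3)$ such that $\|U_k\|_{L^1(s,T;L^p)}\le\|u\|_{L^1(s,T;L^p)}$ for all $1\le p\le\infty$, and whose solution operators $S_k$ satisfy
\[
\sup_{s\le t\le T}\|f(t)-S_k(t,s)f(s)\|_{TV}\longrightarrow0 .
\]
\end{lemma}

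\begin{proof}
Multiply $u$ by the indicator of $\{s<t<T,\ |x|\le k,\ |u|\le k\}$, and mollify in $(t,x)$ at a sufficiently small scale. Neither operation increases the $L^1_tL^p_x$ norms. By dominated convergence, the scales can be chosen so that $U_k\to u$ in $L^2((1+\rho)\,dx\,dt)$. In particular,
\[
\epsilon_k:=\frac14\int_s^T\!\!\int|u-U_k|^2f\longrightarrow0 .
\]

Let $\psi\in C_c^\infty(\R^6)$ with $|\psi|\le1$, and let $0<\delta\le1$. Let $\varphi$ be given by (S3) for the field $U_k$, with $\varphi(t)=e^{\delta\psi}$. Then $\varphi\ge e^{-1}$, and $\ell=\log\varphi$ satisfies
\[
\partial_t\ell+v\cdot\nabla_x\ell+(U_k-v)\cdot\nabla_v\ell+\Delta_v\ell=-|\nabla_v\ell|^2 .
\]
By \eqref{weakform},
\[
\delta\int\psi f(t)-\int\ell(s)f(s)=\int_s^t\!\!\int\big((u-U_k)\cdot\nabla_v\ell-|\nabla_v\ell|^2\big)f\le\epsilon_k .
\]
Since $\ell\le\varphi-1$, (S3) gives
\[
\int\ell(s)f(s)\le\int(e^{\delta\psi}-1)\,S_k(t,s)f(s)\le\delta\int\psi\,S_k(t,s)f(s)+\delta^2M .
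\]
Taking the supremum over $\psi$, we find $\|f(t)-S_k(t,s)f(s)\|_{TV}\le\delta M+\epsilon_k/\delta$. Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The estimate of the convective term}
The convolution kernel of $e^{r\Delta}\PP$ is bounded in modulus by $\Gamma_r(x)=C(\sqrt r+|x|)^{-3}$; see \cite[Chapter 11]{Lem}. Thus
\begin{equation}\label{oseen}
\|\Gamma_r*G\|_{L^p}\le Cr^{-\frac32(\frac1q-\frac1p)}\|G\|_{L^q},\qquad1\le q<p\le\infty .
\end{equation}
For $0<\tau\le t$, define
\[
w_\tau(t)=\int_\tau^te^{(t-r)\Delta}\PP F(r)\,dr .
\]
The following bound is essentially that of \cite{FGT} and \cite[Proposition 9.1]{Tao}. We include a short proof.

\begin{lemma}\label{lem:FGT}
We have $\|u-w_\tau\|_{L^1(\tau,T;L^\infty)}\le C(T,\mathcal E_T)$.
\end{lemma}

\begin{proof}
By Duhamel's formula,
\[
u(t)-w_\tau(t)=e^{(t-\tau)\Delta}u(\tau)-\int_\tau^te^{(t-r)\Delta}\PP\nabla\cdot(u\otimes u)(r)\,dr .
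\]
The first term is bounded by $C(t-\tau)^{-3/4}\|u(\tau)\|_{L^2}$.

For the second, fix a time at which $u\in H^1$. Let $\tilde u$ be the real function whose Fourier transform is the even function $|\hat u|$. The Fourier transform of $|x|^{-2}$ is $c|\xi|^{-1}$. By Hardy's inequality,
\begin{align*}
\int_0^\infty\|e^{r\Delta}\PP\nabla\cdot(u\otimes u)\|_{L^\infty}dr&\le C\int\frac{|\hat u|*|\hat u|}{|\xi|}\,d\xi=C'\int\frac{\tilde u^2}{|x|^2}\,dx\\
&\le C\|\nabla\tilde u\|_{L^2}^2=C\|\nabla u\|_{L^2}^2 .
\end{align*}
Integrate in time and use Fubini's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}
Constants depend only on $\tau$, $T$ and $\mathcal E_T$. Each step is proved for all $0<\tau<T$, so later steps may use it with $\tau/2$ in place of $\tau$.

{\bf Step 1. $f$ is bounded on $[\tau,T]$.} We have $\|u\|_{L^1(0,T;L^6)}\le C$. Apply Lemma \ref{lem:approx} with $s=0$, and Theorem \ref{thm:linear} with $p=6$.

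{\bf Step 2. $u\in L^1(\tau,T;L^7)$.} As in \eqref{Fbound}, Step 1 gives $F\in L^2(\tau,T;L^{5/4})$. Since $\frac32(\frac45-\frac17)=\frac{69}{70}<1$, \eqref{oseen} shows that $w_\tau\in L^1(\tau,T;L^6\cap L^7)$. Thus $u-w_\tau$ lies in $L^1_tL^6_x$, and it lies in $L^1_tL^\infty_x$ by Lemma \ref{lem:FGT}. It therefore lies in $L^1_tL^7_x$, and so does $u$.

{\bf Step 3. $u\in L^1(\tau,T;L^\infty)$.} Apply Lemma \ref{lem:approx} with $s=\tau/2$. For $i\ge0$ let
\[
g_i=f(s)\mathbf 1_{2^i\le\jv<2^{i+1}},\qquad M_i=\int g_i,\qquad R_i=2^i+M_i^{-1/4},
\]
omitting the indices with $M_i=0$. Finite energy gives $\sum_i4^iM_i\le C$. In particular $M_i^{1/2}\le C2^{-i}$, and hence
\begin{equation}\label{summable}
\sum_iM_iR_i^2\le2\sum_i\big(4^iM_i+M_i^{1/2}\big)\le C .
\end{equation}

Fix $t\in[\tau,T]$ and let $f_i=S_k(t,s)g_i$. We use Theorem \ref{thm:linear}, and also Lemma \ref{lem:mom} together with Steps 1 and 2. Uniformly in $k$, $t$ and $i$, they give
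\[
\|f_i\|_{L^1}=M_i,\qquad\|f_i\|_{L^\infty}\le CM_i,\qquad\int\jv^4f_i\le C(16^iM_i+1)\le CM_iR_i^4 .
\]
Put $\rho_i=\int f_i\,dv$ and $m_i=\int\jv f_i\,dv$. By H\"older's inequality and Lemma \ref{lem:interp} with $\beta=4$,
\[
\|m_i\|_{L^1}\le CM_iR_i,\qquad\|m_i\|_{L^{7/4}}\le CM_iR_i^{16/7},\qquad\|\rho_i\|_{L^{7/3}}\le CM_iR_i^{12/7}.
\]
By \eqref{oseen} and \eqref{summable}, it follows that $\sum_i\|\rho_i\|_{L^{7/3}}\le C$ and
\[
\sum_i\|\Gamma_r*m_i\|_{L^\infty}\le\omega(r):=C\sum_iM_i\min\big(r^{-3/2}R_i,\ r^{-6/7}R_i^{16/7}\big).
\]
The function $\omega$ does not depend on $k$ or $t$. Splitting the integral of the $i$th term at $r=R_i^{-2}$, we get
\[
\int_0^\infty\omega(r)\,dr\le C\sum_iM_iR_i^2\le C .
\]

Now $\sum_if_i=S_k(t,s)f(s)\to f(t)$ in $L^1$ as $k\to\infty$. By Fatou's lemma,
\[
\|\rho(t)\|_{L^{7/3}}\le C,\qquad\big\|\Gamma_r*|j(t)|\big\|_{L^\infty}\le\omega(r)\qquad(\tau\le t\le T).
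\]
The contribution of $j$ to $w_\tau$ is therefore bounded. Next, $\rho u\in L^2(\tau,T;L^{42/25})$, because $\frac37+\frac16=\frac{25}{42}$. Since $\frac32\cdot\frac{25}{42}<1$, \eqref{oseen} shows that the contribution of $\rho u$ to $w_\tau$ lies in $L^1_tL^\infty_x$. Lemma \ref{lem:FGT} completes the step.

{\bf Step 4. The bound on velocity averages.} Apply Lemma \ref{lem:approx} again with $s=\tau/2$. By Step 3, the fields $U_k$ satisfy the hypothesis of Lemma \ref{lem:tail} uniformly in $k$. For $n\in\mathbb Z^3$, let $N_n$ be the mass of $f(s)$ in $\{v\in n+[-\frac12,\frac12)^3\}$. Apply Lemma \ref{lem:tail} to each of these pieces, sum, and let $k\to\infty$. For $\tau\le t\le T$ we obtain
\[
f(t,x,v)\le C\sum_nN_n\exp\big(-\tfrac12|v-e^{s-t}n|\big).
\]
The right side is independent of $x$. Its integral against $\jv^2dv$ is at most $C\sum_n\langle n\rangle^2N_n\le C$. \qed

\section{Local and global energy inequalities}\label{sec:energy}

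We now prove parts (b) and (c) of Theorem \ref{thm:exist}. The proof of (b) applies to every suitable weak solution, and the proof of (c) to every weak solution satisfying \eqref{EI}.

For $\eta>0$, let $\beta_\eta(a)=a\log(a+\eta)$. Then $\beta_\eta''(a)\ge(a+\eta)^{-1}$ and $a\beta_\eta'(a)-\beta_\eta(a)\le a$ for $a\ge0$. A nonnegative solution $g\in C^1_t\Sch$ of $\K_Ug=0$ satisfies
\[
\K_U\beta_\eta(g)+\beta_\eta''(g)|\nabla_vg|^2=3\big(g\beta_\eta'(g)-\beta_\eta(g)\big),
\]
and therefore
\begin{equation}\label{renorm}
\K_U\beta_\eta(g)+4\big|\nabla_v\sqrt{g+\eta}\big|^2\le3g .
\end{equation}

\subsection{The local energy inequality of the first type}
Let $s>0$ and take $U_k$ from Lemma \ref{lem:approx}. Choose $0\le g_k\in C_c^\infty$ with $g_k\to f(s)$ in $L^1$, and put $f^k=S_k(\cdot,s)g_k$. Then $f^k\to f$ in $L^\infty(s,T;L^1)$. By Theorem \ref{thm:linear}, $f^k$ is uniformly bounded on $[2s,T]$.

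Use \eqref{renorm} with $g=f^k$ and $\eta=1/k$. On $(2s,T)\times\R^6$ we have $\beta_\eta(f^k)\to f\log f$, $\sqrt{f^k+\eta}\to\sqrt f$ and $U_k\to u$ in $L^2_\loc$. It follows that $\nabla_v\sqrt f\in L^2_\loc$, and lower semicontinuity gives
\begin{equation}\label{locent}
\K_u(f\log f)+4|\nabla_v\sqrt f|^2\le3f .
\end{equation}
Since $s$ and $T$ are arbitrary, this holds on $\{t>0\}$. In particular $\nabla_vf=2\sqrt f\,\nabla_v\sqrt f\in L^2_\loc$.

Multiplying the kinetic equation by $|v|^2/2$, and expanding $D$, we have
\begin{gather}
\K_u\big(\tfrac12|v|^2f\big)=(u-v)\cdot vf-2v\cdot\nabla_vf-3f,\label{kin}\\
D=|u-v|^2f-2(u-v)\cdot\nabla_vf+4|\nabla_v\sqrt f|^2 .\label{Dexp}
\end{gather}
Combining \eqref{locent}--\eqref{Dexp} gives $\K_uH+D\le u\cdot(u-v)f-2u\cdot\nabla_vf$, which is \eqref{LE1}.

\subsection{The local energy inequality of the second type}
The flux in \eqref{LE2} contains a third velocity moment. We obtain this moment locally in $x$ from the multiplier of Lions--Perthame \cite{LP92}. Let $\chi$ be as in Lemma \ref{lem:gain}, let $\chi_R(v)=\chi(v/R)$ with $R\ge1$, and put
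\[
\ell=\chi_R(v)\,\jv\,\frac{v\cdot x}{\langle x\rangle}.
\]
Uniformly in $R$, we have $|\ell|\le\jv^2$, $|\nabla_v\ell|\le C\jv$ and $|\Delta_v\ell|\le C$. Moreover $v\cdot\nabla_x\ell\ge\chi_R|v|^3\langle x\rangle^{-3}$. Insert $\ell$ in \eqref{weakform}, estimate $\int_0^T\!\int|u-v|\jv f$ by the Cauchy--Schwarz inequality, and let $R\to\infty$. This gives
\begin{equation}\label{third}
\int_0^T\!\!\int\frac{|v|^3}{\langle x\rangle^3}\,f\le C(T,\mathcal E_T).
\end{equation}

For $0\le a\le K$ and $r\ge0$, the cases $a\ge e^{-r}$ and $a<e^{-r}$ show that
\begin{equation}\label{alog}
a|\log a|\le C_K(1+r)\,a+Ce^{-r/2}.
\end{equation}
Take $r=|v|$. By Theorem \ref{thm:bound} and \eqref{third}, $\int|H|\,dv$ is locally bounded and $\int|v||H|\,dv$ is locally integrable on $\{t>0\}$.

Test \eqref{LE1} with $\psi(t,x)\chi_R(v)$, where $0\le\psi\in C_c^\infty(\{t>0\})$. The terms containing derivatives of $\chi_R$ are bounded by
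\[
C\int_{|v|\ge R}\psi\,(1+|u|)(|H|+f)\,dv\,dx\,dt,
\]
which tends to zero as $R\to\infty$. Fatou's lemma applies to the term containing $D$, and dominated convergence applies to the others. We conclude that $\int D\,dv$ is locally integrable and that
\[
\partial_t\int H\,dv+\nabla\cdot\int vH\,dv+\int D\,dv\le-F\cdot u .
\]
Adding \eqref{LE0} proves \eqref{LE2}.

\subsection{The global energy inequality}
Assume that $(|x|^2+|\log f_{in}|)f_{in}\in L^1$. The function $\ell=R^2|x|^2/(R^2+|x|^2)$ satisfies $|\nabla\ell|\le2\ell^{1/2}$. Thus \eqref{weakform} and Gr\"onwall's inequality, followed by $R\to\infty$, give $|x|^2f(t)\in L^1$. By \eqref{alog} with $r=|x|+|v|$, we get $f(t)\log f(t)\in L^1$ for $t>0$.

Use Lemma \ref{lem:approx} with $s=0$. Let $g_k\to f_{in}$ in $L^1$ be mollifications of $f_{in}\mathbf 1_{|x|+|v|\le k}$, and let $f^k=S_k(\cdot,0)g_k$. The function
\[
\tilde\beta(a)=\beta_\eta(a)-a\log\eta=a\log(1+a/\eta)
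\]
is nonnegative, increasing and convex. Integrating \eqref{renorm}, and using conservation of mass and Jensen's inequality, we obtain
\[
\int\tilde\beta(f^k(t))+4\int_0^t\!\!\int\big|\nabla_v\sqrt{f^k+\eta}\big|^2\le\int\tilde\beta(f_{in})+3Mt .
\]
Let $k\to\infty$ by lower semicontinuity, and add $M\log\eta$ to both sides. Then let $\eta\to0$, using $a\log a\le\beta_\eta(a)\le a\log(1+a)$ for $\eta\le1$. The result is
\begin{equation}\label{globent}
\int f(t)\log f(t)+4\int_0^t\!\!\int|\nabla_v\sqrt f|^2\le\int f_{in}\log f_{in}+3Mt .
\end{equation}

For almost every time, $(u-v)\cdot\nabla_vf$ is integrable, and integration by parts shows that its integral is $3M$. By \eqref{Dexp},
\[
\int D=\int|u-v|^2f+4\int|\nabla_v\sqrt f|^2-6M .
\]
The sum of \eqref{EI} and \eqref{globent} is therefore \eqref{FE}. The proof of Theorem \ref{thm:exist} is complete. \qed

\section{Partial regularity}\label{sec:partial}

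\subsection{Proof of Theorem \ref{thm:partial}(a) and (b)}
Fix $0<\tau<T$. By Theorem \ref{thm:bound}, $\rho$ and $j$ belong to $L^\infty(\tau,T;L^1\cap L^\infty)$. Since $u\in L^\infty_tL^2_x\cap L^{10/3}_{t,x}$, we get
\[
F=j-\rho u\in L^\infty(\tau,T;L^2)\cap L^{10/3}((\tau,T)\times\R^3).
\]
Write $F=\PP F+\nabla\Pi$. Then $\PP F\in L^{10/3}_{t,x}$ and $\Pi\in L^\infty_tL^6_x$. Because $\nabla\cdot u=0$, both the fluid equation and \eqref{LE0} remain valid when $(P,F)$ is replaced by $(P-\Pi,\PP F)$. Lemma \ref{lem:CKN} thus applies with $q=10/3$ on every bounded cylinder in $(\tau,T)\times\R^3$. Countably many such cylinders, with varying $\tau$ and $T$, cover $\{t>0\}$. This proves (a) and (b). \qed

\subsection{Proof of Theorem \ref{thm:partial}(c)}
We argue as in \cite[Section 9]{DSWY}. Take a kinetic cylinder, with closure in $\{t>0\}$, on whose $(t,x)$-projection $u$ is bounded. There
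\[
\partial_tf+v\cdot\nabla_xf=\Delta_vf+(v-u)\cdot\nabla_vf+3f .
\]
The drift $v-u$ is bounded, and the source $3f$ is bounded by Theorem \ref{thm:bound}. We have $\nabla_vf\in L^2_\loc$ by Section \ref{sec:energy}. The right side equals $\nabla_v\cdot(\nabla_vf+(v-u)f)$, so it lies in $L^2_{t,x}H^{-1}_v$. Lemma \ref{lem:GIMV} gives H\"older continuity on smaller cylinders. Every point with $t>0$ and $(t,x)\notin\Sigma$ is interior to such a smaller cylinder. \qed

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:interp}
Let $0\le\alpha<\beta$ and $0\le g\le K$. Then
\[
\Big\|\int\jv^\alpha g\,dv\Big\|_{L^{\frac{\beta+3}{\alpha+3}}_x}\le CK^{\frac{\beta-\alpha}{\beta+3}}\Big(\int\jv^\beta g\,dx\,dv\Big)^{\frac{\alpha+3}{\beta+3}}.
\]
\end{lemma}

\begin{proof}
For every $r>0$ we have $\int\jv^\alpha g\,dv\le CKr^{\alpha+3}+r^{\alpha-\beta}\int\jv^\beta g\,dv$. Optimize in $r$ and integrate in $x$.
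\end{proof}

\begin{lemma}[Serre {\cite[Theorem 2.2]{Se19}}]\label{lem:serre}
Let $A\in L^1(\R^4)$ be compactly supported, with values in the positive semidefinite symmetric $4\times4$ matrices. If the row-wise divergence $\Div A$ is a finite measure, then
\[
\int_{\R^4}(\det A)^{1/3}\le C\|\Div A\|_{TV}^{4/3}.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem B]{CKN}}, {\cite[Theorems 6.2 and 6.3]{Tsai}}]\label{lem:CKN}
Let $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $P\in L^{3/2}_{t,x}$ solve the Navier--Stokes equations on a bounded open cylinder $\mathcal O$, with a divergence-free force $F\in L^q(\mathcal O)$, $q>5/2$. Assume \eqref{LE0}. Then the set of points near which $u$ is not essentially bounded is $\mathcal P^1$-null. Moreover, there is $\eps_0=\eps_0(q)>0$ such that, if $z_0\in\mathcal O$ and $\limsup_{r\to0}r^{-1}\int_{Q(z_0,r)}|\nabla u|^2<\eps_0$, then $u\in L^\infty(Q(z_0,r))$ for some $r>0$.
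\end{lemma}

\begin{lemma}[{\cite[Theorem 1.4]{GIMV}}]\label{lem:GIMV}
Let $0<r_1<r_0$ and
\[
Q_r=\{t_0-r^2<t\le t_0,\ |v-v_0|<r,\ |x-x_0-(t-t_0)v_0|<r^3\}.
\]
Suppose that on $Q_{r_0}$ we have $f\in L^\infty_tL^2_{x,v}\cap L^2_{t,x}H^1_v$, $(\partial_t+v\cdot\nabla_x)f\in L^2_{t,x}H^{-1}_v$, and
\[
\partial_tf+v\cdot\nabla_xf=\Delta_vf+b\cdot\nabla_vf+g
\]
with $b,g\in L^\infty$. Then
\[
\|f\|_{C^\alpha(Q_{r_1})}\le C\big(\|f\|_{L^2(Q_{r_0})}+\|g\|_{L^\infty(Q_{r_0})}\big),
\]
where $\alpha\in(0,1)$ and $C$ depend only on $\|b\|_{L^\infty}$ and the two cylinders.
\end{lemma}

\end{document}
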